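\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}

\newtheorem{propo}{Proposition}[section]
\newtheorem{theor}[propo]{Theorem}
\newtheorem{lemma}[propo]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[propo]{Definition}
\theoremstyle{remark}
\newtheorem{remar}[propo]{Remark}
\numberwithin{equation}{section}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\Tc}{\mathcal{T}}
\newcommand{\Vc}{\mathcal{V}}
\newcommand{\mf}{\mathfrak{m}}
\DeclareMathOperator{\Der}{Der}

\title[Free extensions that are not recursively free]
{Every arrangement over $\overline{\mathbb F}_p$ has a free extension that is not recursively free}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
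For every prime $p$ and every $\ell\ge3$, each arrangement in $\overline{\FF}_p^{\,\ell}$ is contained in a free arrangement that cannot be built by adding and deleting hyperplanes, even if a prescribed number of them may be changed at once. The obstruction belongs to the intersection lattice: all its realizations over all fields are free, and none is recursively free.
\end{abstract}

\maketitle

\section{Introduction}

Most proofs that an arrangement of hyperplanes is free use Terao's Addition-Deletion Theorem. The arrangements it reaches are the \emph{recursively free} ones, and Ziegler \cite{Z} and Orlik and Terao \cite[4.3]{OT} asked whether there are any other free arrangements. Behind this question is Terao's conjecture that, over a fixed field, freeness depends only on the intersection lattice.

Cuntz and Hoge \cite{CH} found a free arrangement of $27$ complex planes that is not recursively free. A family with $13$ planes followed \cite{ACKN}, and M\"ucksch \cite{M} found examples of higher rank among the exceptional reflection arrangements. These examples leave room for weaker forms of the question. The exceptions might be very special configurations. They might disappear when several hyperplanes may be changed in one step. They might also disappear over a suitable field, since the lattice in \cite{CH} has a recursively free realization over $\FF_{11}$.

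We show that in positive characteristic the answer remains negative when all three concessions are made together (Thm.~\ref{main}). Let $p$ be any prime, $\ell\ge3$ and $r\ge1$. Then \emph{every} arrangement in $\overline{\FF}_p^{\,\ell}$ is contained in an arrangement $\Ac$ in the same space such that all realizations of $L(\Ac)$, over all fields, are
\begin{center}
free, but not joined to the empty arrangement\\ by free steps of at most $r$ hyperplanes.
\end{center}
If $\ell$ is odd, then not even one such step is possible. So any list of starting points from which such steps generate the free arrangements in $\overline{\FF}_p^{\,\ell}$, $\ell$ odd, contains every arrangement as a subarrangement of one of its members.

The proof iterates pullbacks under Artin--Schreier maps, with a different hyperplane at infinity each time. A single pullback is an additive analogue of the Kummer base change in \cite[Prop.~3.1]{AAS}. The iteration needs a first example in each characteristic. For odd $p$ we use the $13$ planes of \cite{ACKN}. For $p=2$ we construct one by solving a covering problem over $\ZZ$ and then removing the negative coefficients, a strategy from design theory \cite{GJ,K}. No computer calculation is used.

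Our lattices satisfy Terao's conjecture, and we do not decide the conjecture in any characteristic. It was recently disproved over $\FF_{121}$ by Tsujie \cite{T}. Over $\mathbb C$ it is known for at most $20$ planes in dimension three \cite{AS} and open in general.

\section{Preliminaries}

We follow the notation of \cite{OT}. Let $\Ac$ be a central arrangement in a vector space $V$ of dimension $\ell=n+1\ge3$, let $S=S(V^*)$, and write $\alpha^\perp$ for the kernel of $\alpha\in V^*$. The arrangement is \emph{free} if
\[ D(\Ac)=\{\theta\in\Der(S)\mid \theta(\alpha)\in\alpha S\text{ for all }\alpha^\perp\in\Ac\} \]
is a free $S$-module; the degrees of a homogeneous basis are its \emph{exponents}. This is unaffected by field extensions. If $z^\perp\in\Ac$, then $D(\Ac)=S\theta_E\oplus D_z(\Ac)$, where $\theta_E$ is the Euler derivation and $D_z(\Ac)$ is defined by $\theta(z)=0$.

We write $L_2(\Ac)$ for the flats of codimension two, $\Ac_X$ for the set of hyperplanes containing a subspace $X$, and $b(\Ac)=\sum_{X\in L_2(\Ac)}(|\Ac_X|-1)$. A flat $X\in L_2(\Ac)$ is \emph{double} if $|\Ac_X|=2$. Besides Saito's criterion \cite[Thm.~4.19]{OT}, we use the following facts, which hold over any field.

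\begin{theor}\label{known}
Let $\Ac$ be free with exponents $d_1,\dots,d_\ell$.
\begin{enumerate}
\item Every localization $\Ac_X$ is free \cite[Thm.~4.37]{OT}.
\item $|\Ac|=\sum d_i$ and $b(\Ac)=\sum_{i<j}d_id_j$ \cite[Thm.~4.137]{OT}.
\item The linear relations among the defining forms of $\Ac$ are generated by relations with three terms \cite{Y}.
\end{enumerate}
\end{theor}

To see that (3) needs no assumption on the characteristic, note that the cokernel of $\Der(S)\to\bigoplus_{\alpha^\perp\in\Ac}S/\alpha S$ has projective dimension at most two, hence no associated prime of greater height. A tuple of constants satisfying the three-term relations vanishes in this cokernel at all primes of height at most two. It therefore comes from a constant derivation.

\begin{defin}
An arrangement is \emph{$r$-recursively free} if it is joined to the empty arrangement by a sequence of free arrangements in the same space, any two consecutive ones having a symmetric difference of at most $r$ hyperplanes.
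\end{defin}

Recursively free arrangements \cite[Def.~4.60]{OT} are $1$-recursively free. For any hyperplane $H$, in $\Ac$ or not, put
\[ \Ac\cap H=\{H'\cap H\mid H'\in\Ac,\ H'\ne H\},\qquad \kappa_\Ac(H)=|\Ac|-|\Ac\cap H|. \]
Summing over the flats $X\in L_2(\Ac)$ contained in $H$, we have
\begin{equation}\label{kappa}
\kappa_\Ac(H)=\sum(|\Ac_X|-1)\ \text{ if }H\notin\Ac,\qquad
\kappa_\Ac(H)=1+\sum(|\Ac_X|-2)\ \text{ if }H\in\Ac.
\end{equation}

\begin{defin}
Let $g\ge1$. An arrangement $\Ac$ over an algebraically closed field has \emph{gap $g$} and \emph{exponent $d$} if it is free with exponents $1,d,\dots,d$ and
\[ \kappa_\Ac(H)\ge d+g\ \text{ for all }H\in\Ac,\qquad \kappa_\Ac(H)\le d-g\ \text{ for all }H\notin\Ac. \]
\end{defin}

Such an arrangement is essential. A new hyperplane through a flat $X\in L_2(\Ac)$ shows that
\begin{equation}\label{mult}
1\le|\Ac_X|-1\le d-g.
\end{equation}
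The gap persists over larger algebraically closed fields, because a hyperplane containing two such flats is defined over the original field.

\begin{lemma}\label{isolated}
If $\Ac$ has gap $g$, then every other free arrangement $\Ac'$ in $V$ differs from $\Ac$ in at least $2g$ hyperplanes.
\end{lemma}
\begin{proof}
Since $|\Ac|=nd+1>2g$, we may assume $\Ac'\neq\emptyset$. Put $\rho(\Ac)=|\Ac|^2-2b(\Ac)$. For a free arrangement this is the sum of the squares of the exponents. Adding a hyperplane $H$ raises $\rho$ by $2\kappa(H)+1$, and deleting it lowers $\rho$ by $2\kappa(H)-1$. An addition raises each value of $\kappa$ by $0$ or $1$. If we pass from $\Ac$ to $\Ac'$ by $i$ deletions followed by $j$ additions, we therefore get
\[ \rho(\Ac')\le 1+nd^2-2i(d+g)+i^2+2j(d-g)+j^2. \]
The exponents of $\Ac'$ are $1,e_1,\dots,e_n$ with $\sum e_\nu=nd+j-i$, and $e_\nu^2\ge d^2+2d(e_\nu-d)$. Hence $\rho(\Ac')\ge1+nd^2+2d(j-i)$. Together these give $2g(i+j)\le(i+j)^2$.
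\end{proof}

For $\ell=3$ we regard arrangements as sets of projective lines. The next lemma is a case of the exact sequence that Faenzi and Vall\`es \cite{FV} attach to a multiple point.

\begin{lemma}\label{pencil}
Let $\Ac=\Vc\,\dot\cup\,\Tc$, where $\Vc$ consists of the $s+1\ge1$ lines of $\Ac$ through a point $v$. Suppose that the multiple points of $\Ac$ on no line of $\Vc$ are double, and that they form the complete intersection $Z$ of two curves of degree $a\ge1$, where $2a=|\Tc|-s$. Then $\Ac$ is free with exponents $1,s+a,s+a$.
\end{lemma}
\begin{proof}
Choose coordinates with $v=(0:1:0)$ in which $\Vc$ is defined by $zQ(x,z)$. Let $\sigma_H$ be the slope of $H\in\Tc$ in the chart $z=1$, and let $h_1,h_2$ be the equations of $Z$.

The restrictions $\sigma_HQh_i|_H$, $H\in\Tc$, glue to a section of $\mathcal O(s+a)$ on the curve $\bigcup\Tc$. Indeed, at a point of $Z$ both of them vanish. At a point of $z=0$ the slopes agree. At a point $(x_0:y_0:1)$ on $\Vc$ the form $x-x_0z$ divides $Q$, and $\sigma_H(x-x_0z)=y-y_0z$ on each $H$ through the point. As the curve is plane, the section is the restriction of a form $g_i$. Thus $\theta_i=Qh_i\partial_x+g_i\partial_y$ lies in $D_z(\Ac)$.

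The form $h_1g_2-h_2g_1$ has degree $|\Tc|$ and vanishes on $\bigcup\Tc$. If it were zero, then $g_i=h_ig$ for a form $g$ that equals $\sigma_HQ$ on every $H\in\Tc$, which is impossible at a point of $Z$. Saito's criterion now applies to $\theta_E,\theta_1,\theta_2$.
\end{proof}

\section{The pullbacks}

In this section all ambient fields are algebraically closed. Let $\Cc$ be an arrangement with coefficients in a finite field $k$ with respect to coordinates $x_1,\dots,x_n,z$, and suppose that $z^\perp\in\Cc$. In the chart $z=1$ the other hyperplanes have equations $\alpha_H(x)=\beta_H$ over $k$.

\begin{defin}
Let $U\ne0$ be a finite $k$-subspace of the ambient field, $N=|U|$, and $P(X)=c\prod_{u\in U}(X-u)$ with $c\ne0$. Then $P$ is $k$-linear and separable. The \emph{pullback} $P^*\Cc$ \emph{along $z$} consists of $z^\perp$ and, for each other $H\in\Cc$, the $N$ \emph{lifts}
\[ \alpha_H(x)=\gamma,\qquad P(\gamma)=\beta_H. \]
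For $k=\FF_q$ and $P=X^q-X$ we call it the \emph{$q$-pullback}.
\end{defin}

The lifts of $H$ make up its preimage under $\pi(x)=(P(x_1),\dots,P(x_n))$. A flat $X\in L_2(\Cc)$ not contained in $z^\perp$ has $N^2$ lifts. Each of them lies on exactly one lift of every $H\in\Cc_X$ and on no other hyperplane of $P^*\Cc$. The remaining flats in $L_2(P^*\Cc)$ are contained in $z^\perp$.

If $\lambda^q-\lambda=1$, then $z^\perp$ and the lifts $\alpha_H=\lambda\beta_H$ form a \emph{standard copy} of $\Cc$ inside its $q$-pullback. We give the same name to its translates by $\FF_q^n$.

\begin{propo}\label{pull}
If $\Cc$ is free, then so is $P^*\Cc$. If $\Cc$ has gap $g$ and exponent $d$, and $|k|(d-g)\ge b(\Cc)$, then $P^*\Cc$ has gap $Ng$ and exponent $Nd$.
\end{propo}
\begin{proof}
Put $\Ac=P^*\Cc$. The module $D_z(\Cc)$ is the kernel of
\[ S^n\to\bigoplus_{H\ne z^\perp}S/(\alpha_H-\beta_Hz),\qquad f\mapsto(\alpha_H(f))_H. \]
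The ring homomorphism $S\to S$ with $x_i\mapsto z^NP(x_i/z)$ and $z\mapsto z^N$ is finite and flat. Up to a scalar, it sends $\alpha_H-\beta_Hz$ to the product of the equations of the lifts of $H$. So base change turns $D_z(\Cc)$ into $D_z(\Ac)$ and multiplies degrees by $N$. This proves the statements on freeness and exponents.

We now estimate $\kappa_\Ac(H)$. Since $\Ac\cap z^\perp=\Cc\cap z^\perp$ and $nd\ge d+g$, we have
\[ \kappa_\Ac(z^\perp)=\kappa_\Cc(z^\perp)+(N-1)nd\ge N(d+g). \]
Let $H$ be given by $\alpha(x)=\gamma$. The scalars $\mu$ with $\mu U\subseteq U$ form a finite field $k'\supseteq k$, and $P$ is $k'$-linear.

Suppose that $\alpha$ can be chosen with coefficients in $k'$. Then $\pi$ maps $H$ onto the hyperplane $\bar H$ given by $\alpha(x)=P(\gamma)$, and $H\in\Ac$ if and only if $\bar H\in\Cc$. The preimage in $H$ of each affine member of $\Cc\cap\bar H$ consists of $N$ affine members of $\Ac\cap H$, and all of the latter arise in this way. Hence $|\Ac\cap H|-1=N(|\Cc\cap\bar H|-1)$, that is, $\kappa_\Ac(H)=N\kappa_\Cc(\bar H)$.

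Otherwise $H\notin\Ac$, and $H\cap z^\perp\notin L_2(\Ac)$. Suppose that $H$ contains a lift of $X=H_1\cap H_2\in L_2(\Cc)$. Then we may take $\alpha=\alpha_{H_1}+\mu\alpha_{H_2}$ with $\mu\notin k'$. The number of lifts of $X$ in $H$ is $|U\cap\mu U|\le N/|k|$. By \eqref{kappa} we get $\kappa_\Ac(H)\le b(\Cc)N/|k|\le N(d-g)$.
\end{proof}

Next we determine all realizations of the lattice of a suitable pullback.

\begin{defin}
An \emph{affine triple} of $(\Cc,z)$ is a set of three hyperplanes of $\Cc$ meeting in a flat of codimension two not contained in $z^\perp$. We call $(\Cc,z)$ \emph{rigid} if
\begin{enumerate}
\item[(a)] the relations among the forms of $\Cc\setminus\{z^\perp\}$ are generated by those of affine triples,
\item[(b)] any two hyperplanes of $\Cc\setminus\{z^\perp\}$ are linked by a chain of affine triples, and there is such a triple,
\item[(c)] either $z$ is not in the span of these forms, or $z^\perp$ contains two flats of $L_2(\Cc)$ that are not double.
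\end{enumerate}
\end{defin}

\begin{propo}\label{rigid}
Let $\Cc$ be essential, let $(\Cc,z)$ be rigid, and let $\Ac$ be the $q$-pullback. Let $\Ac'$ be an essential arrangement over $K'$ with $L(\Ac')\cong L(\Ac)$. Then there are a subfield $k\subseteq\FF_q$ and an embedding $\sigma:k\to K'$ such that, in suitable coordinates, $\Cc$ has coefficients in $k$ and $\Ac'=P^*(\Cc^\sigma)$ for a $\sigma(k)$-linear polynomial $P$.
\end{propo}
\begin{proof}
Identify $\Cc$ with the standard copy defined by $f_H=\alpha_H-\lambda\beta_Hz$. The lifts of $H$ are $H_u=(f_H-uz)^\perp$, $u\in\FF_q$. Let $z'^\perp\in\Ac'$ correspond to $z^\perp$. The hyperplane corresponding to $H_u$ is then $(f'_H-\delta_H(u)z')^\perp$, where $\delta_H:\FF_q\to K'$ is injective and $\delta_H(0)=0$.

An affine triple gives a relation $f_3=af_1+bf_2$ with $a,b\in\FF_q^\times$. The hyperplanes $H_{1,u}$, $H_{2,v}$, $H_{3,au+bv}$ form an affine triple for all $u,v$, and so do their counterparts in $\Ac'$. Hence there are $a',b'\ne0$ with
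\[ f'_3=a'f'_1+b'f'_2,\qquad \delta_3(au+bv)=a'\delta_1(u)+b'\delta_2(v). \]
In particular $\delta_3(au)=a'\delta_1(u)$ and $\delta_3(bv)=b'\delta_2(v)$, and these maps are additive. By (b) we can rescale the $f_H$ by elements of $\FF_q^\times$ and the $f'_H$ by elements of $K'^\times$ so that all $\delta_H$ become the same map $\delta$.

Let $k$ be the set of $a\in\FF_q$ for which there is a scalar $\sigma(a)$ with $\delta(au)=\sigma(a)\delta(u)$ for all $u$. Then $k$ is a subfield, $\sigma$ is an embedding, and $U=\delta(\FF_q)$ is a $\sigma(k)$-subspace. The relations of the affine triples now have coefficients in $k$, and the $f'_H$ satisfy their images under $\sigma$. By (a), the $k$-span $W$ of the $f_H$ is a $k$-form of their span, and $f_H\mapsto f'_H$ defines a map from $W\otimes_\sigma K'$ onto the span of the $f'_H$. It is an isomorphism, since the two families have the same rank.

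If $z$ is not in the span of the $f_H$, take a basis of $W$ as $x_1,\dots,x_n$, and let $P$ be any polynomial with simple zeros exactly on $U$. Then $\Ac'=P^*(\Cc^\sigma)$.

Otherwise the two flats in (c) give two planes in $W$. Their intersection is spanned by a multiple $cz$, whose image is a multiple $c'z'$. In a basis $x_1,\dots,x_n,cz$ of $W$, write $f_H=\tilde\alpha_H-\tilde\beta_Hcz$. In the chart $z'=1$ the hyperplanes of $\Ac'$ are given by $\tilde\alpha_H^\sigma\in\tilde\beta_H^\sigma c'+U$. By (c) two hyperplanes of $\Cc$ are parallel. They give disjoint subsets of $\Ac'$, so $c'\notin U$. We normalize $P$ by $P(c')=1$ and obtain $\Ac'=P^*(\Cc^\sigma)$.
\end{proof}

\begin{lemma}\label{twice}
Let $\Cc_0$ over $\overline{\FF}_p$ have gap $g_0$ and a double flat. Then there is an arrangement $\Ac$, obtained from $\Cc_0$ by two successive $q$-pullbacks, such that every essential realization of $L(\Ac)$ has gap $g_0$.
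\end{lemma}
\begin{proof}
Let $z_1^\perp\cap H_2$ be the double flat. Let $\Cc$ be a $q_1$-pullback of $\Cc_0$ along $z_1$ with $q_1\ge b(\Cc_0)$, and let $z^\perp$ be a lift of $H_2$. We claim that $(\Cc,z)$ is rigid.

Since $\kappa_{\Cc_0}(H_2)>1$, the hyperplane $H_2$ contains a flat $X\in L_2(\Cc_0)$ that is not double. Then $X\not\subseteq z_1^\perp$, and every lift of $H_2$ contains a lift of $X$. Such a lift and $z^\perp\cap z_1^\perp$ give (c).

Choose a standard copy $\Cc_0'\subset\Cc$ that does not contain $z^\perp$. Every flat of $L_2(\Cc_0')$ that is not double in $\Cc_0'$ lies outside $z^\perp$. So by Thm.~\ref{known}(3), the relations of $\Cc_0'$ are generated by affine triples of $(\Cc,z)$. Each further lift of a hyperplane $H\ne H_2$ forms an affine triple with $z_1^\perp$ and the lift of $H$ in $\Cc_0'$. Each lift of $H_2$ other than $z^\perp$ forms an affine triple with lifts of two other hyperplanes through $X$. Thus affine triples express all forms of $\Cc\setminus\{z^\perp\}$ in terms of those of $\Cc_0'$, and link every hyperplane to $z_1^\perp$. This proves (a) and (b).

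Let $\Ac$ be a $q$-pullback of $\Cc$ along $z$. By Prop.~\ref{rigid}, an essential realization of $L(\Ac)$ is of the form $P^*(\Cc^\sigma)$, and the field $k$ contains the cross-ratios of all pencils of $\Cc$. Since $\kappa_{\Cc_0}(z_1^\perp)>1$, the arrangement $\Cc_0$ has two parallel hyperplanes $\alpha=\beta$ and $\alpha=\beta'$ in the chart $z_1=1$. If $\alpha=\gamma$ and $\alpha=\gamma'$ are any of their lifts, then $\gamma'-\gamma$ lies in $k$, being the cross-ratio of $\infty,\gamma,\gamma+1,\gamma'$. Hence $k$ properly contains $\FF_{q_1}$, and $|k|\ge q_1^2$.

By Prop.~\ref{pull}, $\Cc$ has gap $g=q_1g_0$ and an exponent $d$ with $d-g\ge q_1$. By Thm.~\ref{known}(2),
\[ b(\Cc)\le q_1^2b(\Cc_0)\le q_1^3\le|k|(d-g). \]
So Prop.~\ref{pull} also applies to $P^*(\Cc^\sigma)$.
\end{proof}

\section{The counterexamples}

From now on $K=\overline{\FF}_p$.

\begin{defin}
A \emph{seed} is an arrangement over $K$ with gap $1$ whose double flats do not all lie in one hyperplane.
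\end{defin}

\subsection*{Odd characteristic}
The following arrangement is that of \cite{ACKN}. We check that its properties survive in every odd characteristic.

\begin{propo}\label{odd}
For odd $p$ there is a seed in $K^3$.
\end{propo}
\begin{proof}
We work over $\FF_p(t)$. The argument only needs finitely many nonzero rational functions to be defined and nonzero, so $t$ can afterwards be specialized into $K$.

In the affine plane $x+y+w=1+t$, let $\Gc$ consist of the line at infinity and the nine lines on which a coordinate equals $0$, $1$ or $t$. Its multiple points are three quadruple points at infinity, the six permutations of $(0,1,t)$, and nine double points, at which two coordinates have the same value in $\{0,1,t\}$. Call $(1,0,t)$, $(0,t,1)$, $(t,1,0)$ the \emph{corners}. Let $\Cc$ consist of $\Gc$ and the three \emph{sides} joining the corners:
\[ E_1:\ (t-1)x+ty=t^2,\qquad E_2:\ x+(1-t)y=1,\qquad E_3:\ tx+y=t. \]
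Each side has four double points, one at infinity and three on the lines of $\Gc$ through the opposite corner. Every line of $\Cc$ has six multiple points, so $\kappa_\Cc(H)=7$ for $H\in\Cc$.

The multiple points on none of the five lines through $v=(1,0,t)$ are double. In the coordinates $(x,y)$ they are
\[ (0,t+1),\quad (t,t),\quad (t-1,1),\quad\text{and the direction }(t,1-t). \]
No three are collinear: up to sign, the determinants are $t^2-t+1$, $t(t-2)$, $2t-1$ and $t^2-1$. They are thus the intersection of two conics, and $\Cc$ is free with exponents $1,6,6$ by Lemma~\ref{pencil}.

It remains to show $\kappa_\Cc(L)\le5$ for $L\notin\Cc$. The construction makes sense for any three values in place of $0,1,t$, and it is preserved if we permute the values and the coordinates by permutations of the same sign. We use this symmetry in each case below.

Suppose that $L$ contains a quadruple point, say $L$ is $x=c$. The affine multiple points with $x\notin\{0,1,t\}$ are double, and their $x$-coordinates
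\[ t+1,\ \ t-1,\ \ 1-t,\ \ \tfrac{t^2}{t-1},\ \ t-t^2,\ \ t^2-t+1,\ \ \tfrac{t^2-t+1}{t},\ \ \tfrac{t-1}{t},\ \ \tfrac1{1-t} \]
are distinct. So $\kappa_\Cc(L)\le4$.

Suppose that $L$ contains a corner, say $v$. The four points above are seen from $v$ in the distinct directions $(-1,t+1)$, $(t-1,t)$, $(t-2,1)$, $(t,1-t)$. So $\kappa_\Cc(L)\le5$.

For the other lines we use that $\kappa_\Cc(L)-\kappa_\Gc(L)$ is the number of sides meeting $L$ in a point of $\bigcup\Gc$. We may assume $\kappa_\Gc(L)\ge3$. Then $L$ contains two triple points of $\Gc$, or a triple and a double point, or three double points. In the last case the same two coordinates agree at all three points. Indeed, up to symmetry the alternatives are $(0,0),(1,t-1),(1-t,t)$ and $(0,0),(t,1-t),(t-1,1)$, both with determinant $t^2-t+1$. This leaves three lines:
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|l}
L&\kappa_\Gc(L)&\text{intersections with sides}\\ \hline
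x+ty=t&4&E_1:\ \frac{1}{t-2}(t^2-t,-1,-1),\quad E_2:\ \frac1{2t-1}(t^2,t-1,t^2)\\
(t-1)x-ty=-t&3&E_1:\ \frac12(t,t+1,1)\\
x=y&3&E_1:\ \frac1{2t-1}(t^2,t^2,t-1)
\end{array}
\]
None of these points has a coordinate in $\{0,1,t\}$. Hence $\kappa_\Cc(L)\le5$ in all cases.
\end{proof}

\subsection*{Characteristic two}
Here the preceding arrangement has no gap, since the line $x=y$ passes through a quadruple point. Let $F=\FF_{32}=\FF_2(t)$, let $X$ be the $\FF_2$-span of $1,t,t^2$, and put
\[ Z^+=\{(x,x^2+e)\mid x\in X,\ e\in\FF_2\},\qquad Z^-=Z^++(0,t). \]
These are disjoint sets of $16$ points. Write $\prod_{u\in X}(x-u)=x^8+c_2x^4+c_1x^2+c_0x$. This polynomial equals $h_1^2+h_2$ for
\[ h_1=x^4+x^2+y^2+y,\qquad h_2=y^4+y^2+(c_2+1)x^4+c_1x^2+c_0x. \]
The two quartics do not meet at infinity, so $Z^+$ is their complete intersection.

No three points of $Z^+$, and hence of $Z^-$, are collinear. Three points on a line of slope $s$ would force the group $\{x\in X\mid x^2+sx\in\FF_2\}$ to have order four. Then $0\ne s\in X$, and $x(x+s)=1$ for some $x\in X$. As $t$ has degree five, this gives $x=x+s=1$, a contradiction.

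\begin{lemma}\label{signed}
The nonvertical lines of $F^2$ can be given integer weights such that, at each point of $X\times F$, the lines through it have total weight $1$ on $Z^+$, $-1$ on $Z^-$, and $0$ elsewhere.
\end{lemma}
\begin{proof}
Let $\Lambda=\ZZ[F]$ be the group ring of the additive group of $F$. Let $E\subseteq\Lambda^X$ be the submodule generated by the vectors $e_s=([sx])_{x\in X}$, $s\in F$. The line $y=sx+\zeta$ corresponds to $[\zeta]e_s$, so we must show that $E$ contains
\[ f=(1-[t])(1+[1])\,([x^2])_{x\in X}. \]
The ring $\Lambda[1/2]$ is a product indexed by the characters $\chi$ of $F$. The trivial character kills $f$. For every other $\chi$, the character $x\mapsto\chi(x^2)$ of $X$ is of the form $x\mapsto\chi(sx)$. So the class of $f$ in $\Lambda^X/E$ is killed by a power of $2$. This group is finitely generated, and it suffices to show that the class is also divisible by every power of $2$.

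Let $I$ be the augmentation ideal and $\mf=2\Lambda+I$. The identity $(1-[a])^2=2(1-[a])$ gives $\mf I=I^2$ and $\mf^m\subseteq2^{m-5}\Lambda$. We use the coordinates
\[ \Delta_J(v)=\sum_{J'\subseteq J}(-1)^{|J'|}\,v\Big(\sum_{j\in J'}t^j\Big),\qquad J\subseteq\{0,1,2\}, \]
on $\Lambda^X$, so that $\Delta_J(e_s)=\prod_{j\in J}(1-[st^j])$. Let $M_m$ consist of the $v$ with $\Delta_\emptyset(v)\in\mf^m$ and $\Delta_J(v)\in I^{m+|J|}$ for $J\ne\emptyset$. Then $\mf^me_s\subseteq M_m$, and $f\in M_2$ because squaring is additive. It is therefore enough to prove that the sets $\mf^me_s$ span $M_m/M_{m+1}$ for all $m\ge2$. We may check this after tensoring over $\FF_2$ with $F$.

In the graded ring $\bigoplus_m(\mf^m/\mf^{m+1})\otimes F$, let $\varpi$ be the class of $2$. The class of $1-[a]$ is additive in $a$, so it equals $\sum_{i\in\ZZ/5}a^{2^i}\xi_i$ for certain elements $\xi_i$ of degree one. The identity above becomes
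\begin{equation}\label{xi}
\xi_i^2=\varpi\,\xi_{i+1}.
\end{equation}
For $L\subseteq\ZZ/5$ put $\xi_L=\prod_{i\in L}\xi_i$. Put $v_i=(1,t^{2^i},t^{2^{i+1}})\in F^3$. Any three of the $v_i$ are independent, by Vandermonde's determinant.

Write the class of $e_s$ in $(M_0/M_1)\otimes F$ as a polynomial function of $s$ of degree at most $31$. Its coefficients are linear combinations of its values. For $1\le|L|\le3$, let $c_L$ be the coefficient of $\prod_{i\in L}s^{2^i}$. Comparing binary digits of exponents modulo $31$, we see that the components of $c_L$ with $|J|<|L|$ vanish, and that those with $|J|=|L|$ form the vector $\xi_L\bigwedge_{i\in L}v_i$.

The component $J=\emptyset$ of $M_m/M_{m+1}$ is spanned by multiples of $e_0$. The components with $|J|=\nu\ge1$ are spanned by the monomials of degree $m+\nu$ in the $\xi_i$. By triangularity, the following two statements complete the proof.
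\begin{itemize}
\item A monomial of degree at least three is divisible by each of three different $\xi_i$. (This settles $\nu=1$.)
\item A monomial of degree at least four is divisible by some $\xi_L$ with $|L|=3$. (This settles $\nu=2,3$.)
\end{itemize}
By \eqref{xi}, such a monomial equals $\varpi^a\xi_L$ for some $L\ne\emptyset$, and we may assume $|L|\le2$. Choose $i\in L$ with $i-1,i-2\notin L$. Both statements follow from
\[ \varpi\xi_i=\xi_{i-1}^2,\qquad \varpi^2\xi_i=\xi_{i-1}\xi_{i-2}^2,\qquad \varpi^3\xi_i=\xi_{i-1}\xi_{i-2}\xi_{i-3}^2. \qedhere \]
\end{proof}

\begin{propo}\label{two}
For $p=2$ there is a seed in $K^3$.
\end{propo}
\begin{proof}
We identify a nonvertical line with a polynomial $m(x)$ of degree at most one. List the lines of Lemma~\ref{signed} with multiplicity as $m_a$, with signs $\varepsilon_a$. No line occurs with both signs.

\emph{Step 1: separating the lines.} To $(a,u)$ with $u\in X$ attach the point $(u,m_a(u))$ and the sign $\varepsilon_a$. At each point, match as many of these pairs of opposite sign as possible. Exactly one remains unmatched at each point of $Z^\pm$, and none elsewhere. Choose independent indeterminates $\tau(a,u)$, subject only to matched pairs having the same one. Two different indices $a$ share at most one indeterminate, since two lines of opposite sign meet at most once. For $J\subseteq X$ put
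\[ m_{a,J}(x)=m_a(x)+\sum_{u\in J}\big(\tau(a,u)-\operatorname{slope}(m_a)\big)(x-u), \]
and give this line the sign $\varepsilon_a(-1)^{|J|+1}$. Its value at $u$ does not depend on whether $u\in J$. So the signed lines with $J\ne\emptyset$ have the same total weights over $X$ as the $m_a$. If $(a,u)$ is matched with $(a',u)$, then $m_{a,\{u\}}=m_{a',\{u\}}$ with opposite signs, and we discard both. Let $G=G^+\cup G^-$ be the remaining lines with $J\ne\emptyset$, divided by sign. Then $|G^+|=|G^-|\ge16$. The slope of a member of $G$ determines $(a,J)$ through the indeterminates it involves, so the slopes are distinct.

\emph{If two members of $G$ have the same value at $c\in F$, then $c\in X$ and their signs are opposite.} Indeed, $m_{a,J}(c)=m_{a',J'}(c)$ forces $J\setminus\{c\}=J'\setminus\{c\}=:J_0$ and $\tau(a,u)=\tau(a',u)$ for $u\in J_0$. If $a=a'$, then $J$ and $J'$ differ by $c$, and we are done. If $a\ne a'$, then $|J_0|\le1$. The case $J_0=\emptyset$ would give two unmatched pairs at one point. If $J_0=\{u\}$, then $(a,u)$ is matched with $(a',u)$. So $J=J'=\{u,c\}$ and $\varepsilon_a=-\varepsilon_{a'}$.

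\emph{Step 2: removing the negative signs.} Let $\tau_0$ be another indeterminate. For $m\in G^-$ put $R_m=\{m(c)-\tau_0c\mid c\in F\}$. By Step 1 these sets are disjoint; let $R$ be their union. Let $B_m$ consist of the $32$ lines parallel to $m$ with intercept in $R_m$. Then $m\in B_m$. On each vertical $x=c$ with $c\in F$, the lines of $B_m$ cover the same $32$ points as the lines of slope $\tau_0$ with intercept in $R_m$. Put
\[ \Tc_1=G^+\cup\bigcup_{m\in G^-}(B_m\setminus\{m\}). \]
Specialize the indeterminates into $K$ so that distinct elements remain defined and distinct among the following: $\tau_0$ and the slopes of $G$, the values of $G$ on $F$, the elements of $R$, and the quotients
\begin{equation}\label{quot}
(\rho-\zeta)/(\sigma-\tau_0),\qquad \rho\in R,\quad \sigma x+\zeta\in\Tc_1.
\end{equation}
Choose a field $\FF_q\supseteq F$ containing the specialized values, with $q\ge|G|+6$. Let $\Tc_0$ consist of the lines of slope $\tau_0$ with intercept in $\FF_q\setminus R$, and let $\Tc=\Tc_0\cup\Tc_1$. Then $|\Tc|=q$. A point of $X\times\FF_q$ lies on two lines of $\Tc$ if it is in $Z^+$, on none if it is in $Z^-$, and on exactly one otherwise.

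Let $\Vc$ consist of the line at infinity and the verticals $x=c$ with $c\in\FF_q\setminus X$, and put $\Cc=\Vc\cup\Tc$. Lemma~\ref{pencil}, with $Z=Z^+$, $s=q-8$ and $a=4$, shows that $\Cc$ is free with exponents $1,d,d$, where $d=q-4$.

\emph{Step 3: the gap.} We need $|\Cc\cap H|\le q-4$ for $H\in\Cc$ and $|\Cc\cap H|\ge q-2$ for $H\notin\Cc$. A line of $\Tc$ has $q-7$ points on $\Vc$ and at most two in $Z^+$. The line at infinity has at most $|G|+2$ multiple points.

For a vertical $x=c$ in $\Vc$, we must show that $\Tc$ takes at most $q-5$ values at $c$. If $c\in F$, then by Steps 1 and 2 it misses the values $m(c)$, $m\in G^-$, and there are at least $16$ of these. Let $c\notin F$. A line $\sigma x+\zeta$ of $\Tc_1$ shares its value at $c$ with a line of $\Tc_0$, unless $c$ is one of the corresponding quotients \eqref{quot}. Before specialization, such a quotient is a nonconstant ratio of two polynomials of degree at most one over $F$, so it determines $\sigma$. Hence all lines of $\Tc_1$ except those of one slope share their value with $\Tc_0$. There are at least $15$ such lines.

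Now let $H\notin\Cc$. If $H$ is defined over $\FF_q$, then all its $q+1$ rational points lie on $\Cc$, apart from at most two points of $Z^-$. Otherwise $H$ contains at most one multiple point. That point has multiplicity at most $d$, because a line of $\Cc$ avoiding it has at most $d$ multiple points. So $|\Cc\cap H|\ge(2d+1)-(d-1)=q-2$.

Finally, the double points in $Z^+$ are not collinear.
\end{proof}

\subsection*{Arbitrary rank}

\begin{lemma}\label{seeds}
For every prime $p$ and every odd $\ell\ge3$ there is a seed in $K^\ell$.
\end{lemma}
\begin{proof}
Let $\Cc$ be a seed in $K^3$ with exponent $d$ and $z^\perp\in\Cc$. Let $\Ac$ be the union of $(\ell-1)/2$ copies of $\Cc$, in the variables $(x_i,y_i,z)$. The module $D_z(\Ac)$ is the direct sum of the extended modules of the copies, so $\Ac$ is free with exponents $1,d,\dots,d$.

By \eqref{kappa}, $\kappa_\Ac(z^\perp)\ge\kappa_\Cc(z^\perp)$. If $H\ne z^\perp$ involves only the variables of one copy, then $\kappa_\Ac(H)=\kappa_\Cc(H)$. For any other $H$, the flats of $L_2(\Ac)$ in $H$ are double. In the chart $z=1$ they match hyperplanes of one parallel class in one copy with hyperplanes of one parallel class in another. By \eqref{mult} there are at most $d-1$ of them. So $\Ac$ has gap $1$, and the double flats of a single copy already lie in no common hyperplane.
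\end{proof}

\begin{theor}\label{main}
Let $p$ be a prime, $\ell\ge3$ and $r\ge1$. Every arrangement $\Bc$ in $\overline{\FF}_p^{\,\ell}$ is contained in an essential arrangement $\Ac$ in $\overline{\FF}_p^{\,\ell}$ with the following property. If $\Ac'$ is an arrangement over any field with $L(\Ac')\cong L(\Ac)$, then
\begin{enumerate}
\item $\Ac'$ is free,
\item $\Ac'$ is not $r$-recursively free, and in particular not recursively free,
\item if $\ell$ is odd and $\Ac'$ is essential, then every other free arrangement in the same space differs from $\Ac'$ in more than $r$ hyperplanes.
\end{enumerate}
\end{theor}
\begin{proof}
We may assume that the field of $\Ac'$ is algebraically closed. Let $F$ now be a finite field over which $\Bc$ is defined. It suffices to construct $\Ac$ so that it contains all $F$-rational hyperplanes in some system of coordinates.

Let $\ell$ be odd. By Prop.~\ref{pull}, a $q$-pullback of a seed $\Cc$ with $q\ge b(\Cc)$ has gap $q$. It is again a seed: some double flat of $\Cc$ is not contained in $z^\perp$, and its $q^2$ lifts are double and lie in no common hyperplane.

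Suppose that a seed $\Cc$ contains all $F$-rational hyperplanes in $i<\ell$ independent forms $x_1,\dots,x_i$. For $i=1$ such a seed exists by Lemma~\ref{seeds}. Since $\Cc$ is essential, it has a hyperplane $z^\perp$ with $z$ outside the span of these forms. Complete them to coordinates $x_1,\dots,x_n,z$. Take a $q$-pullback along $z$, where $\FF_q$ contains $F$ and the coefficients of $\Cc$, and $q\ge\max(r,b(\Cc))$. The lifts of $\alpha(x)=0$ are the hyperplanes $\alpha(x)=\gamma z$ with $\gamma\in\FF_q$. So the new seed contains all $F$-rational hyperplanes in $x_1,\dots,x_i,z$.

After $\ell-1$ steps we have a seed $\Cc_0$ with gap $r$ that contains all $F$-rational hyperplanes. Let $\Ac$ be given by Lemma~\ref{twice}. It contains a copy of $\Cc_0$, and every essential realization of $L(\Ac)$ has gap $r$. This proves (1), and (3) follows from Lemma~\ref{isolated}.

Let $\ell$ be even. Take the arrangement $\Ac_0$ just constructed in $K^{\ell-1}$, add a coordinate $z$, and put $\Cc=\Ac_0\cup\{z^\perp\}$. This product is free, and $(\Cc,z)$ is rigid. Indeed, (a) is Thm.~\ref{known}(3), and (c) is clear. Since $\Ac_0$ is itself a pullback, each of its lifts forms an affine triple of $(\Cc,z)$ with a parallel lift and the hyperplane along which $\Ac_0$ was pulled back. This gives (b). Let $\Ac$ be a $q$-pullback of $\Cc$ along $z$ with $F\subseteq\FF_q$. It contains all $F$-rational hyperplanes, and (1) follows from Props.~\ref{rigid} and~\ref{pull}. Its localization at the $z$-axis is $\Ac_0$.

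In both cases $\Ac'$ has a flat $Y$ such that $\Ac'_Y$, regarded in $V/Y$, is nonempty and differs from every other free arrangement there in more than $r$ hyperplanes. As in \cite{HRS}, we localize. Take a sequence of free arrangements that starts at $\Ac'$ and changes at most $r$ hyperplanes in each step. By Thm.~\ref{known}(1), its localization at $Y$ is a sequence of the same kind, and is therefore constant. So the sequence never reaches the empty arrangement, which proves (2).
\end{proof}

\begin{remar}
For odd $\ell$, Abe's division theorem \cite{A} does not apply to these arrangements either. If the characteristic polynomial of $\Ac^H$ divided that of $\Ac$, then $\kappa_\Ac(H)$ would be an exponent of $\Ac$, but it exceeds all of them.
\end{remar}

\begin{remar}
The pullbacks rely on finite additive subgroups of the field. The method therefore says nothing about how widespread free but not recursively free arrangements are in characteristic zero.
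\end{remar}

\end{document}
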